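# Spectral flow in vortex cores at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The index theorem for fermions in a vortex core and the spectral-flow force on a moving vortex are known in the quasiclassical limit. Here both are obtained from the full Bogoliubov–de Gennes equation, for any $\Delta/E_F$. The net number of anomalous branches equals the winding number if the vortex axis is metallic, and is zero otherwise. The force is not fixed by this index. We give an exact formula for its coefficient. For a singly quantized vortex at low temperature, with no attractive core potential, the coefficient is strictly smaller than that of the Magnus force. At weak coupling it falls below the quasiclassical value by the quantum metric of the core state.

**Contents**

1. Introduction
2. Fermion zero modes at arbitrary coupling
3. Spectral-flow force at arbitrary coupling
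4. Conclusions

## 1. Introduction

A vortex in a Fermi superfluid binds fermions inside the bulk gap [1]. As functions of the angular momentum $Q$, some of these levels form anomalous branches, which pass through zero energy. Volovik [2,3] showed that a vortex with winding number $n$ has $N_{\rm zm}=2n$ such branches, the factor 2 counting spin. He also related the flow of levels along them to the force found by Kopnin and Kravtsov [4],

$$
{\bf F}_{\rm sf}=n\pi\,\frac{p_0^3}{3\pi^2}\,\frac{\hat{\bf z}\times({\bf v}_n-{\bf v}_L)}{1+\omega_0^2\tau^2},\qquad p_0\approx p_F . \tag{1.1}
$$

Here ${\bf v}_L$ and ${\bf v}_n$ are the velocities of the vortex and of the heat bath, $\omega_0$ is the level spacing and $\tau$ is the lifetime.

Both results assume $\omega_0\ll\Delta$, as does the later kinetic theory [5,6]. There are two reasons to remove this assumption.

First, it fails in strongly paired gases. Their core spectra have been studied numerically [7,8], but the analytic theory compared with the measured mutual friction is still the weak-coupling one [9].

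Second, for $\omega_0\tau\ll1$ the force (1.1) almost cancels the Magnus force, and the remainder depends on the exact value of $p_0$. Feigel'man et al. [10] argued on topological grounds that $p_0^3/3\pi^2$ is the density on the vortex axis. Kopnin [11] found this to be model dependent. Ref. [3] leaves $p_0-p_F$ undetermined for a singular core.

Here we treat the $s$-wave vortex without the quasiclassical expansion. The results are the index theorem (2.5), the exact coefficient (3.5), the inequality (3.9) between the spectral-flow and Magnus forces, and the leading correction (3.16) to the quasiclassical force. The first three hold at any coupling.

## 2. Fermion zero modes at arbitrary coupling

### 2.1 Radial equations and continuous $Q$

We put $\hbar=2m=1$ and fix the momentum $p_z$ along the vortex. The Hamiltonian is

$$
{\cal H}=\sigma_3\,(p^2-\mu(r))+\sigma_1\,{\rm Re}\,\Psi-\sigma_2\,{\rm Im}\,\Psi,\qquad \Psi=\Delta(r)e^{in\phi},\quad n\ge1 . \tag{2.1}
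$$

The $\sigma_i$ act in particle-hole space, and ${\bf p}$ is the transverse momentum. The function $\mu(r)$ is the chemical potential minus $p_z^2$ and minus any radial potential. One copy of ${\cal H}$ describes both spin projections.

We assume that $\Delta\ge0$ and $\mu$ are continuous and tend to $\Delta_\infty>0$ and $\mu_\infty$ at infinity. Near the axis we assume

$$
\Delta=O(r^n),\qquad \mu(r)=\mu_0+O(r^{2n}) . \tag{2.2}
$$

For $n=1$ this admits any smooth potential. No parameter is assumed small.

Write $\psi=(ue^{ia\phi},ve^{ib\phi})/\sqrt{2\pi}$ with $a=Q+n/2$ and $b=Q-n/2$. Then

$$
h_au+\Delta v=Eu,\qquad -h_bv+\Delta u=Ev,\qquad 
h_\nu=-\partial_r^2-\frac1r\partial_r+\frac{\nu^2}{r^2}-\mu(r). \tag{2.3}
$$

Radial functions are taken real, and $\langle\cdots\rangle$ is the average in a state with $\int(u^2+v^2)r\,dr=1$. The physical values of $Q$ are those with integer $a$ and $b$.

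To speak of branches one must interpolate between these values. The *ordinary* boundary condition, $u\sim r^{|a|}$ and $v\sim r^{|b|}$, has kinks at $Q=\pm n/2$. The quasiclassical problem has no such kinks, because the phases of its radial waves are linear in $Q$. We therefore continue the problem analytically from $Q>n/2$, keeping the signed Bessel orders at the origin:

$$
u\sim J_a,\qquad v\sim J_b\qquad (Q\ge -n/2). \tag{2.4}
$$

The precise definition is Eq. (2.6) below. For $Q\le-n/2$ we use the ordinary condition.

The two prescriptions differ only for $|Q|<n/2$. They agree at every physical $Q$, since $J_{-l}=(-1)^lJ_l$ for integer $l$. For $b>-1$, Eq. (2.4) gives the self-adjoint Bessel operators of Ref. [12]. For noninteger $b<-1$ the continued solutions are not normalizable, and they serve only to join physical levels, as in Regge theory.

### 2.2 Index theorem

Call $Q$ a crossing at energy $E$ if (2.3) has a solution that obeys this boundary condition and decays at infinity. Let $N(E)$ be the number of crossings on the whole $Q$ axis, counted with sign. A level that descends with growing $Q$ counts as $+1$; the general definition is the Maslov index of Sec. 2.3.

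*For all profiles obeying the assumptions of Sec. 2.1, and all $|E|<\Delta_\infty$ with $E\neq\mu_0$,*

$$
N(E)=\begin{cases}n,& E<\mu_0,\\ 0,& E>\mu_0 .\end{cases} \tag{2.5}
$$

In the counting of Ref. [3], $N_{\rm zm}=2N(0)$. Thus $N_{\rm zm}=2n$ holds at any coupling, provided $|p_z|$ is below the Fermi momentum on the vortex axis. If $\mu_0>\Delta_\infty$, the branches traverse the whole gap.

If the axis is insulating, the index vanishes. This agrees with the semiclassical spectrum of a vortex on an insulating column, where the branch turns back before it reaches zero [13]. The condition $\mu_0>0$ resembles the condition for a Majorana mode in a chiral $p$-wave vortex [14].

Eq. (2.5) is a statement about the interpolation (2.4). The levels at physical $Q$ have no singularity at $\mu_0=0$. Continuation from the side of negative $Q$ replaces $E$ by $-E$ in (2.5), and so gives the same $N(0)$.

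### 2.3 Regular and decaying solutions

At fixed $E$ the solutions of (2.3) form a four-dimensional space. On it the form

$$
\Omega=r\,(u_1u_2'-u_2u_1'-v_1v_2'+v_2v_1')
$$

is independent of $r$. A plane on which $\Omega$ vanishes is called Lagrangian. We represent planes by their Cauchy data at $r=1$.

**Decaying solutions.** At infinity the wave numbers obey $(k^2-\mu_\infty)^2=E^2-\Delta_\infty^2<0$, so none is real. The decaying solutions therefore form a plane $\Lambda_\infty$, which depends continuously on the parameters [15]. It is Lagrangian, and it depends on the orders only through $a^2$ and $b^2$.

**Regular solutions.** Define

$$
j_\nu(r;\kappa)=\sum_{l\ge0}\frac{(-\kappa/4)^l\,r^{\nu+2l}}{l!\,\Gamma(\nu+l+1)} .
$$

This function is entire in $\nu$ and equals $(2/k)^\nu J_\nu(kr)$ for $\kappa=k^2$. For positive integer $l$ one has $j_{-l}=(-\kappa/4)^lj_l$. With $\delta\mu=\mu(r)-\mu_0$, the regular solutions are defined by

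$$
\begin{aligned}
u&=\alpha\, j_a(r;\mu_0+E)+\int_0^rG_a(r,s)\,(\delta\mu\,u-\Delta v)\,s\,ds,\\
v&=\beta\, j_b(r;\mu_0-E)+\int_0^rG_b(r,s)\,(\delta\mu\,v+\Delta u)\,s\,ds .
\end{aligned} \tag{2.6}
$$

Here $\alpha,\beta$ are constants, and $G_\nu$ is the initial-value Green function of the corresponding Bessel equation. It depends only on $\nu^2$ and obeys $|G_\nu|\le C(r/s)^{|\nu|+1/2}$ for $s\le r\le1$.

Both boundary conditions use only orders with $a\ge0$, $b\ge-n$ and $|a-b|\le n$. Suppose $u=O(r^a)$ and $v=O(r^b)$. By (2.2) the two brackets in (2.6) are then $O(s^a)$ and $O(s^{|b|})$, so the integrals are $O(r^{a+2})$ and $O(r^{|b|+2})$. Iteration thus converges at small $r$ to a unique solution, continuous in the parameters.

The same estimates give $\Omega\to0$ as $r\to0$ for any two such solutions. Hence the regular solutions form a Lagrangian plane $\Lambda_0(a,b)$. For $b<0$ we need $E\ne\mu_0$, which ensures $j_b\not\equiv0$. For negative integer $b$, Eq. (2.6) gives $\Lambda_0(a,b)=\Lambda_0(a,|b|)$.

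**Counting.** A crossing is a nonzero intersection of $\Lambda_0$ and $\Lambda_\infty$, and $N(E)$ is the Maslov index of this pair of paths. We use its standard properties [16,17]:

- It is additive along a path.
- It is invariant under deformations that keep the end points free of crossings.
- For a closed path it is the difference of the winding numbers of the two planes.
- The winding number of a direct sum of two lines is the total number of half-turns made by the lines.

### 2.4 Calculation of the index

**The ordinary boundary condition gives zero.** Multiply the two equations (2.3) by $u$ and $-v$, add and integrate. This gives

$$
\langle p^2\rangle=\langle\mu(r)\rangle+E\langle\sigma_3\rangle , \tag{2.7}
$$

where $\langle p^2\rangle=\int[u'^2+v'^2+(a^2u^2+b^2v^2)/r^2]\,r\,dr$. Multiplying instead by $v$ and $u$ gives, for $|Q|>n/2$,

$$
\langle\Delta\rangle=2E\int uv\,r\,dr-2nQ\int\frac{uv}{r^2}\,r\,dr\le|E|+n|Q|\langle r^{-2}\rangle . \tag{2.8}
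$$

By (2.7), $\langle r^{-2}\rangle\le M/(|Q|-n/2)^2$, where $M=\max(\sup\mu,0)+|E|$.

Choose $\Delta_1>|E|$ and $R$ such that $\Delta(r)\ge\Delta_1$ for $r\ge R$. Then $\langle\Delta\rangle\ge\Delta_1(1-R^2\langle r^{-2}\rangle)$, and a crossing requires

$$
\Delta_1-|E|\le \frac{M\,(n|Q|+\Delta_1R^2)}{(|Q|-n/2)^2}. \tag{2.9}
$$

So all crossings lie in a finite interval of $Q$.

Now lower $\mu(r)$ by a growing constant. By (2.9) the crossings stay inside this interval, and the index does not change. Once $\sup\mu<-|E|$, Eq. (2.7) forbids any crossing. The index is therefore zero.

**The difference of the two prescriptions is a loop.** It follows that $N(E)$ is the index of the following path. Go from $Q=-n/2$ to $n/2$ with the condition (2.4), and return with the ordinary condition.

Along this path the order of $u$ goes from $0$ to $n$ and back, while the order of $v$ runs from $-n$ to $n$. The path is closed because $\Lambda_0(0,-n)=\Lambda_0(0,n)$. The plane $\Lambda_\infty$ retraces its way and does not wind.

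**The winding of the loop.** In (2.6), scale $\Delta$ and $\delta\mu$ continuously to zero. The loop stays closed, so the winding number of $\Lambda_0$ is unchanged. In the end $\Lambda_0$ is the direct sum of two lines, spanned by the Cauchy data of $j_a$ and $j_b$.

The first line retraces its way. The winding of the second does not depend on the radius at which the data are taken, so we evaluate it at large $r$.

If $\mu_0-E=k^2>0$, then

$$
j_\nu\propto r^{-1/2}\cos(kr-\pi\nu/2-\pi/4).
$$

As $\nu$ runs from $-n$ to $n$, the line makes $n$ half-turns. It turns in the same sense as it does for growing positive $b$. Increasing $b>0$ lowers ${\cal H}$ and makes levels descend, so each half-turn counts as $+1$.

If $\mu_0-E<0$, then $j_\nu'/j_\nu\to\sqrt{E-\mu_0}$ uniformly for $|\nu|\le n$, and the line does not wind. This proves (2.5).

### 2.5 Position of the crossing for $n=1$

Let $n=1$, let $\mu$ be constant, and let $\Delta$ be continuously differentiable. For $Q\ge1/2$ introduce the Bessel ladder operators $A=-\partial_r+b/r$ and $A^\dagger=\partial_r+a/r$. Then $h_b=A^\dagger A-\mu$ and $h_a=AA^\dagger-\mu$.

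With the scalar product $(f,g)=\int fg\,r\,dr$, it follows that $(Av,h_au)=(h_bv,A^\dagger u)$. Substituting (2.3) and integrating by parts, we find

$$
2E\,(u,Av)=(Av,\Delta v)+(\Delta u,A^\dagger u)=\left\langle \frac{Q\Delta}{r}-\frac{\sigma_3\Delta'}{2}\right\rangle . \tag{2.10}
$$

Suppose $|r\Delta'|\le\Delta$, as holds for every concave profile. This inequality is strict somewhere, because $\Delta$ has a finite nonzero limit. The right side of (2.10) is then positive, so $E\ne0$.

Particle-hole symmetry gives the same for $Q\le-1/2$. The zero crossings required by (2.5) therefore lie in $|Q|<1/2$, between the two central physical channels.

## 3. Spectral-flow force at arbitrary coupling

### 3.1 Momentum transfer to the heat bath

We describe the bath by a single lifetime, as in Refs. [3,5], but keep the discrete levels and the exact eigenfunctions. Density-matrix and transition-sum treatments of the core go back to Hsu [18] and to Ao and Zhu [19].

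Let the bath be at rest and let the vortex move rigidly. In the vortex frame the one-particle density matrix obeys

$$
\partial_t\varrho=-i[{\cal H}-{\bf p}\cdot{\bf v}_L,\varrho]-\frac{\varrho-f({\cal H})}{\tau}, \tag{3.1}
$$

where $f$ is the Fermi function. With $\delta\varrho=\varrho-f({\cal H})$, the bath exerts the force $-{\rm Tr}({\bf p}\,\delta\varrho)/\tau$. By the spectral-flow force we mean, as in Ref. [3], the part carried by the anomalous branches.

Let $\psi_Q$ and $E_Q$ be the states and energies on one branch, assumed nondegenerate at each $Q$. With $p_\pm=p_x\pm ip_y$, define

$$
\omega_Q=E_{Q-1}-E_Q,\qquad q_Q=|\langle\psi_{Q-1}|p_-|\psi_Q\rangle| . \tag{3.2}
$$

Write $f_Q=f(E_Q)$. To first order in ${\bf v}_L$, the stationary solution of (3.1) is

$$
\delta\varrho_{Q-1,Q}=\frac{i\,(f_Q-f_{Q-1})}{i\omega_Q+1/\tau}\;\frac{v_{Lx}+iv_{Ly}}{2}\;\langle\psi_{Q-1}|p_-|\psi_Q\rangle .
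$$

Insert this in $F_x+iF_y=-{\rm Tr}(p_+\delta\varrho)/\tau$, and restore the bath velocity through ${\bf w}={\bf v}_n-{\bf v}_L$. The force from one branch at fixed $p_z$ is

$$
{\bf F}=\frac12\sum_Q(f_Q-f_{Q-1})\,q_Q^2\;\frac{\hat{\bf z}\times{\bf w}+\omega_Q\tau\,{\bf w}}{1+\omega_Q^2\tau^2}. \tag{3.3}
$$

The quasiclassical theory sets $q_Q^2=p_F^2-p_z^2$ and $\omega_Q=\omega_0$. Summing over the $n$ branches and integrating over $dp_z/2\pi$ then turns the transverse part of (3.3) into (1.1).

For $n=1$ and $T\ll\omega_0$, only the pair $Q=\pm1/2$ contributes. We write $q_0$ and $\omega_0$ for its parameters. The exact spectral-flow parameter in (1.1) is then

$$
\frac{p_0^3}{3\pi^2}=\int\frac{dp_z}{4\pi^2}\,q_0^2(p_z), \tag{3.4}
$$

with the factor $1/(1+\omega_0^2\tau^2)$ taken under the integral when $\omega_0$ depends on $p_z$. The weights $q_Q^2$ are properties of the eigenfunctions and do not involve the relaxation model.

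### 3.2 Exact value of the coefficient

Let $\Pi$ be the projector off $\psi_{Q-1}$ in the channel $Q-1$, and let $\partial_-=\partial_x-i\partial_y$. Suppose $E_Q$ is at a distance $\gamma>0$ from the rest of the spectrum in that channel. *Then, for any $n$ and any coupling,*

$$
q_Q^2=\langle\mu(r)\rangle+E_Q\langle\sigma_3\rangle-\big\|({\cal H}-E_Q)^{-1}\Pi\,(\partial_-{\cal H})\,\psi_Q\big\|^2 , \tag{3.5}
$$

where the averages are taken in $\psi_Q$.

To prove this, note that $p_-\psi_Q$ lies in the channel $Q-1$. Since $p_+p_-=p^2$,

$$
\langle p^2\rangle=q_Q^2+\|\Pi p_-\psi_Q\|^2 .
$$

The left side is given by (2.7). The last term follows from $({\cal H}-E_Q)p_-\psi_Q=[{\cal H},p_-]\psi_Q=i(\partial_-{\cal H})\psi_Q$. This gives (3.5).

For constant $\mu$, Eq. (3.5) puts a rigorous error bar on the quasiclassical value:

$$
-|E_Q|-\gamma^{-2}\sup_r\left(|\Delta'|+n\Delta/r\right)^2\le q_Q^2-\mu\le|E_Q| . \tag{3.6}
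$$

For $n=1$ the state at $Q=1/2$ is proportional to $(ue^{i\phi},v)$, and its particle-hole partner to $(v,-ue^{-i\phi})$. Hence $q_0=2|(u,Av)|$ and $\omega_0=2|E_{1/2}|$. Under the conditions of Sec. 2.5, Eq. (2.10) becomes

$$
\omega_0\,q_0=\langle\Delta/r-\sigma_3\Delta'\rangle>0 . \tag{3.7}
$$

This is the exact form of the level-spacing formula of Ref. [1].

It also shows that the force cannot vanish while the level exists. The level is found numerically to persist at negative chemical potential [7], where the index (2.5) is zero. Ref. [3] suggested, from the model with point nodes, that the force can disappear completely at strong coupling. For a singular $s$-wave vortex with this level it does not.

### 3.3 Comparison with the Magnus force

At $T=0$ the Magnus force on a singly quantized vortex is $\pi\hat{\bf z}\times({\bf v}_L-{\bf v}_s)$ times the bulk number density [20]. At fixed $p_z$ this density is $P(\mu_\infty,\Delta_\infty)/2\pi$, where

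$$
P(\mu,\Delta)=\tfrac12\left(\mu+\sqrt{\mu^2+\Delta^2}\right). \tag{3.8}
$$

So $q_0^2$ is to be compared with $P$.

Let $E$ be the energy of the core level. Define $\Delta_*$ as the gap of a uniform superfluid whose excitation threshold is $|E|$. Thus $\Delta_*=|E|$ for $\mu_\infty\ge0$, and $\Delta_*=\sqrt{E^2-\mu_\infty^2}$ for $\mu_\infty<0$. A level below the continuum has $\Delta_*<\Delta_\infty$.

*If the core potential is not attractive, $\mu(r)\le\mu_\infty$, then*

$$
q_0^2\le P(\mu_\infty,\Delta_*)<P(\mu_\infty,\Delta_\infty). \tag{3.9}
$$

The proof uses neither the gap profile nor axial symmetry. Let $(U,V)$ be the normalized two-dimensional eigenfunction. Its partner with energy $-E$ is $(V^*,-U^*)$, so

$$
q_0=\left|\int(Vp_-U-Up_-V)\,d^2r\right|=2\left|\int Vp_-U\,d^2r\right|=2\left|\int Up_-V\,d^2r\right| .
$$

The Cauchy–Schwarz inequality gives

$$
\|\nabla U\|^2\ge \frac{q_0^2}{4\|V\|^2},\qquad \|\nabla V\|^2\ge \frac{q_0^2}{4\|U\|^2}.
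$$

Add these, and put $t=|\langle\sigma_3\rangle|$, so that $4\|U\|^2\|V\|^2=1-t^2$. Eq. (2.7) is the real part of $\langle\sigma_3{\cal H}\rangle=E\langle\sigma_3\rangle$, and so holds without symmetry. It gives

$$
q_0^2\le(1-t^2)\langle p^2\rangle\le(1-t^2)(\mu_\infty+|E|t)\equiv Y . \tag{3.10}
$$

With $X=t(\mu_\infty+|E|t)$, direct multiplication shows that

$$
Y(Y-\mu_\infty)=(1-t^2)\,X\,(|E|-X)\le\tfrac14(1-t^2)E^2 . \tag{3.11}
$$

For $\mu_\infty\ge0$ the right side is at most $\Delta_*^2/4$. For $\mu_\infty<0$, positivity of $\langle p^2\rangle$ requires $|E|t>|\mu_\infty|$. Then $(1-t^2)E^2<E^2-\mu_\infty^2$, which gives the same bound.

The larger root of $Y(Y-\mu_\infty)=\Delta_*^2/4$ is $P(\mu_\infty,\Delta_*)$. This proves (3.9).

For ${\bf v}_s={\bf v}_n=0$ and $T\ll\omega_0$, the Magnus and spectral-flow forces therefore add up to $\eta\,\hat{\bf z}\times{\bf v}_L$, with

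$$
2\eta=P(\mu_\infty,\Delta_\infty)-\frac{q_0^2}{1+\omega_0^2\tau^2}\;\ge\;P(\mu_\infty,\Delta_\infty)-P(\mu_\infty,\Delta_*)>0 . \tag{3.12}
$$

The spectral flow can neither reverse nor completely cancel the Magnus force, whatever the coupling and the lifetime. In this model a reversal requires an attractive potential in the core. Integration over $p_z$ shows that the parameter (3.4) is strictly below the particle density.

For $\mu_\infty<0$, Eq. (3.10) also gives

$$
q_0^2\le2(1-t)(|E|t-|\mu_\infty|)\le\frac{(|E|-|\mu_\infty|)^2}{2|E|}\le\frac{\Delta_\infty^4}{8|\mu_\infty|^3}. \tag{3.13}
$$

In the Bose limit $P\simeq\Delta_\infty^2/4|\mu_\infty|$. The ratio of the two forces there is at most of order $\Delta_\infty^2/\mu_\infty^2$.

### 3.4 Weak coupling: the quantum metric of the core state

We now evaluate (3.5) to leading order in $\Delta_\infty/\mu_\infty$. This subsection is an asymptotic calculation, in contrast to the exact results above.

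Let $v_\perp=2\sqrt{\mu_\infty}$ be the transverse Fermi velocity and $\xi=v_\perp/\Delta_\infty$. We assume that the profiles vary on the scale $\xi$, that $\mu(r)-\mu_\infty=O(\xi^{-2})$, and that $T\ll\Delta_\infty$. This includes the regime $T\gg\omega_0$ of Ref. [3]. We need $q_Q^2$ to order $\xi^{-2}\sim\Delta_\infty^2/\mu_\infty$.

Stationarity of $E$ under dilations of $\psi$ gives the exact virial relation

$$
\langle\sigma_3(\mu+r\mu'/2)\rangle=\int(2\Delta+r\Delta')\,uv\,r\,dr-E . \tag{3.14}
$$

Hence $\langle\sigma_3\rangle=O(\Delta_\infty/\mu_\infty)$. The second term of (3.5) is smaller than $\xi^{-2}$ by a factor $|E|/\Delta_\infty$ and can be dropped.

The third term is already of order $\xi^{-2}$, so it suffices to compute it with Andreev wave functions. Let $x$ run along the trajectory, and let $y$ be the impact parameter. The envelope $\chi(x;y)$ is the normalized bound state of

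$$
{\cal H}_A=-iv_\perp\sigma_3\partial_x+\sigma_1{\rm Re}\,\Psi-\sigma_2{\rm Im}\,\Psi .
$$

Differentiating ${\cal H}_A\chi=E\chi$ with respect to $x$ and $y$ shows that the norm in (3.5) equals $\|\Pi(\partial_x-i\partial_y)\chi\|^2$. Here $\Pi$ projects off $\chi$.

The cross term in this norm is proportional to $\partial_y\langle-i\partial_x\rangle$, and it vanishes. Indeed, $\chi^\dagger\sigma_3\chi$ is conserved along $x$ and is zero at infinity, so $v_\perp\langle-i\partial_x\rangle=E\langle\sigma_3\rangle=0$.

What remains is

$$
g=\|\Pi\partial_x\chi\|^2+\|\Pi\partial_y\chi\|^2 . \tag{3.15}
$$

This is the trace of the quantum metric [21] of the core state with respect to displacements of the vortex. *Near each zero crossing, for any $n$,*

$$
q_Q^2=\langle\mu(r)\rangle-g . \tag{3.16}
$$

For $n=1$ the crossing is at $y=0$. There $\Psi\simeq\Delta(|x|)(x+iy)/|x|$, and

$$
\chi\propto e^{-K}|{-}\rangle,\qquad K=v_\perp^{-1}\int_0^{|x|}\Delta\,dr,\qquad \sigma_2|\pm\rangle=\pm|\pm\rangle .
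$$

The $x$ derivative contributes $\langle\Delta^2\rangle/v_\perp^2$ to $g$. The $y$ derivative is $\zeta(x)|{+}\rangle$, up to a phase and the normalization of $\chi$. First-order perturbation theory gives, for $x>0$,

$$
(v_\perp\partial_x-\Delta)\,\zeta=-\left(\Delta/x-\langle\Delta/r\rangle\right)e^{-K}.
$$

Solving this equation we obtain

$$
g=\frac{\langle\Delta^2\rangle}{v_\perp^2}+\frac{\int_0^\infty\zeta^2dx}{\int_0^\infty e^{-2K}dx},\qquad
\zeta=\frac{e^{K(x)}}{v_\perp}\int_x^\infty\left(\frac{\Delta(s)}{s}-\left\langle\frac\Delta r\right\rangle\right)e^{-2K(s)}ds . \tag{3.17}
$$

The averages here have the weight $e^{-2K}$.

Take $\mu$ constant. Since $P\simeq\mu+\Delta_\infty^2/v_\perp^2$, the part of the transverse force that is independent of $\tau$ for $\omega_0\tau\ll1$ has the coefficient

$$
\eta_0=\frac12\left(\frac{\Delta_\infty^2}{v_\perp^2}+g\right). \tag{3.18}
$$

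The first term is the topological term of Ref. [10], if the density on the axis is read as the normal-state density at the same $\mu$. The second term is positive, is of the same order, and depends on the whole core.

For example, $\Delta=\Delta_\infty\tanh(r/R)$ gives $e^{-K}=\cosh^{-R/\xi}(x/R)$, and therefore

$$
g\ge\frac{\langle\Delta^2\rangle}{v_\perp^2}=\frac{\Delta_\infty^2}{v_\perp^2}\,\frac{1}{1+2R/\xi}. \tag{3.19}
$$

At $R=\xi$ the residual force exceeds the topological term by at least one third.

For $R\gg\xi$ the state sees only the linear part of the profile. Then $\zeta$ is negligible and $g\simeq\Delta_\infty/2v_\perp R$. The formula of Ref. [10] is thus recovered in the limit of a wide core, where the first inequality in (3.9) is also asymptotically saturated.

## 4. Conclusions

The number of anomalous branches and the force that they carry behave differently once the quasiclassical limit is left. The number stays topological at any coupling, and is fixed by the winding number and by the sign of $\mu$ on the axis. The force depends on the whole core, through an average of the Fermi energy and through the quantum metric. For the lowest pair of levels it nevertheless obeys the bound (3.9), which is independent of the gap profile.

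These results are for mean-field theory with a prescribed, rigidly moving order parameter. The force (3.3) uses a single lifetime and contains only transitions within the anomalous branches. Transitions to other levels are suppressed when $\Delta_\infty\tau\gg1$ at weak coupling, but at strong coupling they need not be small. A specific scattering mechanism may also add particle-hole asymmetric terms of its own to (3.18).

Two questions remain open. Eq. (2.5) fixes the net number of crossings, and we do not know for which profiles it is also their total number. We also do not know whether (3.12) extends, at strong coupling, to $T\gtrsim\omega_0$ and to multiply quantized vortices.

## References

1. C. Caroli, P. G. de Gennes and J. Matricon, Phys. Lett. **9**, 307 (1964).
2. G. E. Volovik, JETP Lett. **57**, 244 (1993).
3. G. E. Volovik, *Fermions on quantized vortices in superfluids and superconductors*, arXiv:cond-mat/9603094.
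4. N. B. Kopnin and V. E. Kravtsov, JETP Lett. **23**, 578 (1976).
5. M. Stone, Phys. Rev. B **54**, 13222 (1996).
6. N. B. Kopnin, Rep. Prog. Phys. **65**, 1633 (2002).
7. R. Sensarma, M. Randeria and T.-L. Ho, Phys. Rev. Lett. **96**, 090403 (2006).
8. A. Prem, S. Moroz, V. Gurarie and L. Radzihovsky, Phys. Rev. Lett. **119**, 067003 (2017).
9. N. Grani et al., arXiv:2503.21628.
10. M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin and V. M. Vinokur, JETP Lett. **62**, 834 (1995); arXiv:cond-mat/9503082.
11. N. B. Kopnin, Phys. Rev. B **54**, 9475 (1996).
12. L. Bruneau, J. Dereziński and V. Georgescu, Ann. Henri Poincaré **12**, 547 (2011).
13. A. S. Mel'nikov, A. V. Samokhvalov and M. N. Zubarev, Phys. Rev. B **79**, 134529 (2009).
14. N. Read and D. Green, Phys. Rev. B **61**, 10267 (2000).
15. W. A. Coppel, *Dichotomies in Stability Theory* (Springer, 1978).
16. V. I. Arnol'd, Funct. Anal. Appl. **1**, 1 (1967).
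17. J. Robbin and D. Salamon, Topology **32**, 827 (1993); Bull. London Math. Soc. **27**, 1 (1995).
18. T. C. Hsu, arXiv:cond-mat/9204018; arXiv:cond-mat/9208020.
19. P. Ao and X.-M. Zhu, Phys. Rev. B **60**, 6850 (1999).
20. D. J. Thouless, P. Ao and Q. Niu, Phys. Rev. Lett. **76**, 3758 (1996).
21. J. P. Provost and G. Vallée, Commun. Math. Phys. **76**, 289 (1980).
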